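\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{{\mathcal H}}

\begin{document}

\title[Half-plane rigidity for Mumford-Shah minimizers]{A short proof of half-plane rigidity for global Mumford-Shah minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemenant proved that if the singular set of a reduced global Mumford-Shah minimizer in $\R^3$ lies in a half-plane and meets its edge, then it fills that half-plane. We give an elementary proof, by applying a monotonicity formula of Weiss type at one well chosen point. It uses no blow-up limits, no $\varepsilon$-regularity theorem and no spectral theory. It works in every dimension, and shows that a nonempty singular set lying in a half-plane is a half-plane even without the assumption on the edge.
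\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A global Mumford-Shah minimizer is a pair $(u,K)$, made of a closed set $K\subset\R^N$ and a function $u$ on its complement, which minimizes
$$J(u,K;B):=\int_{B\setminus K}|\nabla u|^2\,dx+\Hh^{N-1}(K\cap B)$$
in every ball $B$. It is called reduced when $K$ has no superfluous part (see Definition \ref{defms}). The notion comes from Bonnet's blow-up analysis \cite{b}. In the plane, the classification of these pairs has been completed in a recent preprint of Deangelis \cite{dea}. Much less is known in $\R^3$, where the following question was raised in \cite[page 571]{d}. Its planar analogue is a theorem of L\'eger \cite{l}.

\begin{conj}[David]\label{conj}
The only nonempty subsets of a plane that occur as singular sets of reduced global minimizers in $\R^3$ are the plane and its half-planes.
\end{conj}

Lemenant \cite{lem} (see also \cite[Section 4.3]{rev}) settled the case where $K$ lies in a half-plane and meets its edge. His theorem is the last assertion of the next statement, for $N=3$. Throughout, a half-plane of $\R^N$ means a closed half of a hyperplane.

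\begin{thm}\label{main}
Let $N\geq2$ and let $(u,K)$ be a reduced global minimizer in $\R^N$. If $K$ is nonempty and lies in a half-plane $P$, then $K$ is a half-plane. If moreover $K$ meets the edge of $P$, then $K=P$.
\end{thm}

The proof in \cite{lem}, which is the only earlier one we know, rests on a monotonicity formula of Alt-Caffarelli-Friedman type for the Dirichlet energy alone. It needs the first positive Neumann eigenvalue of a slit sphere with its case of equality, the $\varepsilon$-regularity theorem near minimal cones \cite{lreg}, the strong compactness of minimizers \cite{d}, and the classification of the minimizers whose singular set is a half-plane \cite{lmg}. The proof below uses none of these. Apart from basic facts on Sobolev functions, it relies only on Morrey's criterion for H\"older continuity.

The idea is to keep the area of $K$ in the monotone quantity. With the origin in the hyperplane containing $K$, set
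\begin{equation}\label{defW}
\begin{gathered}
\Theta(r):=\frac{\Hh^{N-1}(K\cap B_r)}{r^{N-1}},\qquad
H(r):=\frac1{r^N}\int_{\partial B_r}u^2,\\
W(r):=\frac{J(u,K;B_r)}{r^{N-1}}-\frac12H(r).
\end{gathered}
\end{equation}
We shall see that $W$ is nondecreasing and equal to $\Theta+\frac r2H'$. We put the origin on the boundary of a disc contained in $K$, at a point where $u$ does not jump. Then $H$ is bounded, once a constant is subtracted from $u$. The set $K$ has at least the density of a half-plane at the origin, because of the disc, and at most that density at infinity, because of $P$. Hence $W$ is constant, $K$ is a cone, and the theorem follows.

Both ingredients come from the theory of free boundaries. Monotonicity by comparison with a homogeneous extension is due to Weiss \cite{w}. The quantity $W$ is the counterpart of the one used by Allen and Petrosyan \cite{ap} and by De Silva and Savin \cite[Theorem 4.1]{ds} for the thin free boundary problem of \cite{crs} and its two-phase version. Evaluating it at a point touched by an interior ball is the device behind the energy gap for minimal cones in \cite[Section 5]{ds}. Our contribution is to apply these ideas to the jump of $u$, and to observe that the identity $W=\Theta+\frac r2H'$ removes any need to identify a limit. No result of those papers is assumed here. Since we need the density bound at infinity, the argument does not give all of Conjecture \ref{conj}.

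\section{Preliminaries}

Balls $B(x,r)$ are open, and $B_r=B(0,r)$. Integrals over spheres are taken with respect to $\Hh^{N-1}$. We write $\partial_ru$ for the radial derivative and $\nabla_\tau u$ for the gradient along the spheres $\partial B_r$. A pair $(u,K)$ is \emph{admissible} if $K\subset\R^N$ is closed and $u\in W^{1,2}(B_R\setminus K)$ for all $R>0$. We use the same notion of minimizer as \cite{lem}.

\begin{defin}\label{defms}
Let $(u,K)$ be admissible. An admissible pair $(v,L)$ is a competitor in a ball $B$ if it agrees with $(u,K)$ outside $B$, and if any two points of $\R^N\setminus(B\cup K)$ separated by $K$ are also separated by $L$. We call $(u,K)$ a global minimizer if $J(u,K;B)\leq J(v,L;B)$ for all such $B$ and $(v,L)$. It is reduced if there is no competitor $(v,L)$ such that $L\subsetneq K$ and $v$ extends $u$.
\end{defin}

From now on, $(u,K)$ is a reduced global minimizer and $K$ lies in a half-plane $P$ of the hyperplane $\Pi:=\{x_N=0\}$. Then $\R^N\setminus K$ is connected, so the separation condition is void.

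We record two standard comparisons. First, replace $u$ by $0$ in $B(x,r)$ and add $\partial B(x,r)$ to $K$. This gives a competitor in $B(x,2r)$, whence
\begin{equation}\label{growth}
\int_{B(x,r)}|\nabla u|^2\leq Cr^{N-1}\qquad\text{for all }x\in\R^N,\ r>0.
\end{equation}
Second, comparison with $(u+t\varphi,K)$, $t\in\R$, gives $\int\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in W^{1,2}(\R^N\setminus K)$ with bounded support. In particular $u$ is harmonic, hence smooth, outside $K$. Take $\varphi=\eta(|x|)u$, where $\eta$ equals $1$ on $[0,r]$, vanishes on $[r+\varepsilon,\infty)$ and is affine in between. Letting $\varepsilon\to0$ we get
\begin{equation}\label{ipp}
\int_{B_r}|\nabla u|^2=\int_{\partial B_r}u\,\partial_ru\qquad\text{for a.e. }r>0.
\end{equation}

We use Morrey's criterion in the following form, which is \cite[Theorem 7.19]{gt} combined with the Cauchy-Schwarz inequality.

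\begin{thm}[Morrey]\label{morrey}
Let $f\in W^{1,2}_{loc}(\R^N)$ satisfy $\int_{B(x,r)}|\nabla f|^2\leq Mr^{N-1}$ for every ball $B(x,r)$. Then $f$ has a representative such that $|f(x)-f(y)|\leq C_N\sqrt M\,|x-y|^{1/2}$ for all $x,y\in\R^N$.
\end{thm}

\begin{lem}\label{jump}
The restrictions of $u$ to $\{\pm x_N>0\}$ extend to functions $u^\pm$ on $\{\pm x_N\geq0\}$ such that
\begin{equation}\label{holder}
|u^\pm(x)-u^\pm(y)|\leq C|x-y|^{1/2}\qquad\text{for all }x,y.
\end{equation}
The set $\Omega:=\{x\in\Pi\;;\;u^+(x)\neq u^-(x)\}$ is open in $\Pi$, and $K=\overline\Omega$.
\end{lem}

\begin{proof}
By \eqref{growth}, Theorem \ref{morrey} applies to the even reflection across $\Pi$ of each restriction. This gives \eqref{holder}, and so $\Omega$ is open in $\Pi$. As $u$ is continuous outside the closed set $K$, we have $\overline\Omega\subset K$. Conversely, let $B$ be a ball disjoint from $\Omega$. The two traces of $u$ agree on $B\cap\Pi$, so $u$ extends to a function of $W^{1,2}(B)$, and $(u,K\setminus B)$ is a competitor. Since $(u,K)$ is reduced, $K\cap B=\emptyset$.
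\end{proof}

\section{A monotonicity Lemma}

In this section the origin may be any point of $\Pi$.

\begin{lem}\label{mono}
The functions $H$ and $W$ of \eqref{defW} are locally absolutely continuous on $(0,\infty)$, and for a.e. $r>0$,
\begin{align}
W(r)&=\Theta(r)+\frac r2H'(r),\label{identity}\\
W'(r)&\geq\frac1{r^{N-1}}\int_{\partial B_r}\Big(\partial_ru-\frac u{2r}\Big)^2.\label{weiss}
\end{align}
\end{lem}

\begin{proof}
We have $H(r)=r^{-1}\int_{\partial B_1}u(r\xi)^2\,d\xi$. The function $u$ is smooth along every open ray not contained in $\Pi$, and $u\,\partial_ru\in L^1_{loc}(\R^N)$. By Fubini's theorem, $H$ is locally absolutely continuous and
\begin{equation}\label{Hprime}
\frac12H'(r)=\frac1{r^{N-1}}\int_{\partial B_r}\Big(\frac{u\,\partial_ru}r-\frac{u^2}{2r^2}\Big)\qquad\text{for a.e. }r.
\end{equation}
Together with \eqref{ipp}, this gives \eqref{identity}.

Set $E(r):=J(u,K;B_r)$. Polar coordinates in $\R^N$ and in $\Pi$ show that $E$, and therefore $W$, is locally absolutely continuous, and that for a.e. $r$,
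$$E'(r)=\int_{\partial B_r}|\nabla u|^2+\Hh^{N-2}(K\cap\partial B_r)<\infty.$$
Fix such an $r$. Let $(v,L)$ agree with $(u,K)$ outside $B_r$, and be given in $B_r$ by
\begin{gather*}
L\cap B_r:=\{0\}\cup\{tx\;;\;0<t<1,\ x\in K\cap\partial B_r\},\\
v(tx):=\sqrt t\,u(x)\qquad\text{for }0<t<1,\ x\in\partial B_r\setminus K.
\end{gather*}
The set $L\subset\Pi$ is closed. The function $v$ is bounded in $B_r$ and locally Lipschitz in $\R^N\setminus L$, and for $t$ and $x$ as above,
$$|\nabla v(tx)|^2=\frac1t\Big(|\nabla_\tau u(x)|^2+\frac{u(x)^2}{4r^2}\Big).$$
Using polar coordinates again, we find
\begin{align*}
\frac{N-1}r\,J(v,L;B_r)
&=\int_{\partial B_r}\Big(|\nabla_\tau u|^2+\frac{u^2}{4r^2}\Big)+\Hh^{N-2}(K\cap\partial B_r)\\
&=E'(r)-\int_{\partial B_r}\Big((\partial_ru)^2-\frac{u^2}{4r^2}\Big).
\end{align*}
This is finite, so $(v,L)$ is a competitor in $B_r$, and $E(r)\leq J(v,L;B_r)$. In other words,
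$$\Big(\frac{E(r)}{r^{N-1}}\Big)'\geq\frac1{r^{N-1}}\int_{\partial B_r}\Big((\partial_ru)^2-\frac{u^2}{4r^2}\Big).$$
Subtracting \eqref{Hprime} yields \eqref{weiss}.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: choice of the origin.} By Lemma \ref{jump}, $\Omega$ is nonempty. Pick $y\in\Omega$, and move the origin to a point of the nonempty closed set $\Pi\setminus\Omega$ nearest to $y$. Then $y\neq0$ and
$$D:=\Pi\cap B(y,|y|)\subset\Omega\subset K\subset P.$$
Since $0\notin\Omega$, after subtracting a constant from $u$ we have $u^+(0)=u^-(0)=0$. Now \eqref{holder} gives $|u(x)|\leq C|x|^{1/2}$, so that
\begin{equation}\label{bounded}
H\text{ is bounded on }(0,\infty).
\end{equation}

As $0\in\overline D\subset P$, we can write $P=\{x\in\Pi\;;\;x\cdot e\geq-a\}$ with a unit vector $e\in\Pi$ and $a\geq0$. The discs $r^{-1}D$ increase as $r\downarrow0$, and the half-planes $r^{-1}P$ decrease as $r\uparrow\infty$, with
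\begin{equation}\label{dilates}
\bigcup_{r>0}r^{-1}D=\{x\in\Pi\;;\;x\cdot y>0\},\qquad
\bigcap_{r>0}r^{-1}P=\{x\in\Pi\;;\;x\cdot e\geq0\}.
\end{equation}
Set $\theta:=\frac12\Hh^{N-1}(\Pi\cap B_1)$. Since $\Theta(r)=\Hh^{N-1}\big((r^{-1}K)\cap B_1\big)$, it follows that
\begin{equation}\label{density}
\liminf_{r\to0}\Theta(r)\geq\theta\geq\limsup_{r\to\infty}\Theta(r).
\end{equation}

\emph{Step 2: $W$ is constant.} By Lemma \ref{mono}, $W$ is nondecreasing. Suppose that $W(s)<\theta$ for some $s>0$. By \eqref{identity} and \eqref{density}, there is $\delta>0$ such that
$$\frac r2H'(r)\leq W(s)-\Theta(r)\leq-\delta\qquad\text{for a.e. small }r.$$
Integrating, we get $H(r)\to+\infty$ as $r\to0$, which contradicts \eqref{bounded}. If instead $W(s)>\theta$, there is $\delta>0$ such that
$$\frac r2H'(r)\geq W(s)-\Theta(r)\geq\delta\qquad\text{for a.e. large }r.$$
Then $H(r)\to+\infty$ as $r\to\infty$, which again contradicts \eqref{bounded}. Hence $W\equiv\theta$.

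\emph{Step 3: conclusion.} By \eqref{weiss}, $\partial_ru=u/(2|x|)$ almost everywhere, hence everywhere outside $\Pi$. So the continuous functions $u^+$ and $u^-$ are positively homogeneous of degree $1/2$. Therefore $\Omega$, and with it $K=\overline\Omega$, is invariant under dilations. From $D\subset K\subset P$ and \eqref{dilates} we deduce that
$$\{x\in\Pi\;;\;x\cdot y>0\}\subset K\subset\{x\in\Pi\;;\;x\cdot e\geq0\}.$$
This forces $y$ to be a positive multiple of $e$. As $K$ is closed, it is the half-plane $\{x\in\Pi\;;\;x\cdot e\geq0\}$. Finally, if $K$ meets the edge $\{x\in\Pi\;;\;x\cdot e=-a\}$ of $P$, then $a=0$ and $K=P$.
\end{proof}

\end{document}
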